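\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Optimality of the a priori resolvent bound\\ in potential scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\medskip\noindent{\em Proof:}}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: The bound $\exp(Ch^{-n}\log(1/\delta))$ on the continued resolvent of a semiclassical Schr\"odinger operator, at distance $\delta$ from the resonances, is shown to be attained by real smooth compactly supported potentials in every dimension $n\geq 2$. The resolvent can exceed $\exp(h^{-n})$ throughout a fixed disc free of resonances, and it can have a pole of order $ch^{-n}$.

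\tableofcontents

\section{Introduction and statement of results}

The general way to estimate the resolvent of a non-selfadjoint problem in dimension $n$ is through a Fredholm determinant, and it leads to bounds of the form $\exp(Ch^{-n})$ away from the spectrum,~\cite{DeSjZw}, \cite{Markus}. Quasimodes and tunneling account for a growth $e^{c/h}$ only. Hitrik, Sj\"ostrand and Viola~\cite{HSV} drew attention to this discrepancy and removed it for elliptic quadratic operators. For those, in any dimension, the resolvent is $\cO(e^{C/h})$ at a fixed distance from the spectrum, and $\cO(\exp(Ch^{-1}\log(1/h)))$ when the distance is a power of $h$. The same discrepancy is present in scattering theory, where the determinant bound is a basic tool, and where one might hope to improve it by using the selfadjointness of the underlying operator. We shall show that no such improvement is possible, even for the Laplacian with a small smooth real potential.

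\bigskip
\noindent
Let $n\geq 2$, let $B\subset\R^n$ be an open ball centered at the origin, and consider
$$
P=-h^2\Delta+V,\qquad V\in L^\infty(\R^n;\R),\quad {\rm supp}\,V\subset \overline{B}.
$$
The resolvent $\cR(z)=(P-z^2)^{-1}$, $\Im z>0$, continues meromorphically, as an operator $L^2_{\rm comp}\to L^2_{\rm loc}$, across the positive axis to the quadrant
$$
\cQ=\{z\in\C;\ \Re z>0,\ \Im z<0\}.
$$
Its poles are the resonances. We write $\|\cR(z)\|$ for its norm on $L^2(B)$. The a priori bound of Tang and Zworski (Lemma 1 of~\cite{TaZw}, see also~\cite{StVo} and Chapter 7 of~\cite{DyZw}) states that, locally uniformly in $z$ and for bounded $\|V\|_{L^\infty}$,
\begin{equation}\label{TZ}
\|\cR(z)\|\leq \exp\Big(Ch^{-n}\log\frac1\delta\Big),
\end{equation}
when $z$ is at distance at least $\delta\in(0,1/2]$ from the resonances. It underlies the passage from quasimodes to resonances,~\cite{St}, \cite{TaZw}, and the resonance expansions of~\cite{BuZw}.

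\medskip
\noindent
Our main result is that (\ref{TZ}) is attained exponentially close to any given operator.

\begin{theo}\label{T1}
Let $0<R_0<R_1$, with $\{|x|<R_1\}\subset B$, let $z_0\in\cQ$ and $C_0>0$. There is $c>0$ with the following property. Let $V_0\in L^\infty(\R^n;\R)$ be supported in $\{|x|\leq R_0\}$, let $h>0$ be small enough, and let $m$ be an integer with $0\leq m\leq ch^{-n}$. Then there is a real potential
$$
W\in C_0^\infty(\{R_0<|x|<R_1\}),\qquad \partial^\alpha W=\cO_\alpha(e^{-c/h}),
$$
such that the continued resolvent of $-h^2\Delta+V_0+W$ has a pole of order exactly $m$ at $z_0$ (no pole if $m=0$), has no other pole in the disc $|z-z_0|<c$, and satisfies in this disc
\begin{equation}\label{main}
\|\cR(z)\|\geq \exp(C_0h^{-n})\,|z-z_0|^{-m/2}.
\end{equation}
\end{theo}

\noindent
The same behavior occurs at high energies for a single potential, with no small parameter.

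\begin{theo}\label{T2}
Let $z_j\in\cQ$, $|z_j|=1$, let $\omega(k)>0$ tend to $0$, however slowly, as $k\to\infty$, and let a $C^\infty$ neighborhood of some $V_0\in C_0^\infty(B;\R)$ be given. There is a sequence $k_j\to\infty$ such that, for any integers $0\leq m_j\leq \omega(k_j)k_j^n$, this neighborhood contains a potential $V\in C_0^\infty(B;\R)$ with the following property. For every $j$, the continuation of $(-\Delta+V-\lambda^2)^{-1}$ has a pole of order exactly $m_j$ at $\lambda_j=k_jz_j$, has no other pole in the disc $|\lambda-\lambda_j|<\omega(k_j)k_j$, and its norm on $L^2(B)$ exceeds
$$
\exp(k_j^n)\left(\frac{k_j}{|\lambda-\lambda_j|}\right)^{m_j/2}
$$
throughout this disc.
\end{theo}

\noindent
{\it Remark}. Take $m=\lfloor ch^{-n}\rfloor$ in Theorem~\ref{T1}. A point with $|z-z_0|=\delta\leq c/2$ is at distance $\delta$ from the resonances, and there
$$
\|\cR(z)\|\geq \exp\Big(\frac c3\,h^{-n}\log\frac1\delta\Big).
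$$
Thus one family of potentials shows that (\ref{TZ}) is optimal in $h$ and in $\delta$, for all small $\delta$ at once. The order of the pole is also optimal, since a fixed disc contains $\cO(h^{-n})$ resonances counted with multiplicity,~\cite{DyZw}, \cite{Zw89}. The case $m=0$ shows that a resonance free region of fixed size does not help.

\bigskip
\noindent
{\it Remark}. The absence of poles in a closed disc and a strict lower bound there are stable under small changes of $V$. By Theorem~\ref{T2}, the potentials for which its conclusion holds with $m_j=0$ and $z_j$ independent of $j$, along some sequence $k_j\to\infty$, therefore contain a dense $G_\delta$ subset of the space of real smooth functions supported in $\overline B$.

\bigskip
\noindent
{\it Remark}. The point $z_0$ may be as close to the real axis as we wish, but it is fixed as $h\to0$. Nothing is claimed about regions such as $|\Im z|=\cO(h)$. We also leave open whether $\omega$ can be replaced by a constant in Theorem~\ref{T2}.

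\bigskip
\noindent
On the real axis the resolvent is much smaller. It is $\cO(e^{C/h})$ for smooth potentials,~\cite{Burq}, with lower bounds of the same type in~\cite{DaDyZw}, and $\cO(\exp(Ch^{-4/3}\log(1/h)))$ for bounded ones,~\cite{KlVo}, \cite{Sh}. Resonances are generically simple,~\cite{KlZw}, while examples of poles of higher order go back to~\cite{Sj87}. In dimension one, resonances can be prescribed with great freedom by inverse scattering methods,~\cite{BeGu}, \cite{Ko}. We are not aware of an earlier example showing that the power $h^{-n}$ is needed in (\ref{TZ}) when $n\geq2$. Three known ideas enter the proof. Radial potentials have dense families of resonances deep in the lower half-plane,~\cite{ZwRad}. The poles of a linear system can be moved by feedback through one input,~\cite{Wo}. Finally, approximate solutions of inverse spectral problems can be made exact by a topological argument, as in~\cite{CdV}.

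\medskip
\noindent
The paper is organized as follows. In Section 2 we place a weak spherical mirror around $V_0$. At non-real frequencies the mirror hides $V_0$, and the problem reduces to a matrix of size $\cO(h^{1-n})$ which is linear in $W$, up to an exponentially small error. Section 3 shows which holomorphic functions can be produced as entries of this matrix. In Section 4 we make the entry of the radial wave almost vanish in a whole disc, while the other partial waves have many simple poles there. In Section 5 we couple the radial wave to these poles. An interpolation inequality and a degree argument then turn the exponentially small entry into a function with a zero of order $ch^{-n}$, and both theorems follow.

\section{The reduction to a matrix}

We put $k=1/h$ and $D(t)=\{u\in\C;\ |u|<t\}$. The letters $C,c$ denote positive constants depending only on $n,z_0,B,R_0,R_1$, and $k$ is always large in terms of all the other parameters. Let $\cH_\ell\subset L^2(S^{n-1})$ be the space of complex spherical harmonics of degree $\ell$, and let $\nu_\ell=\ell+n/2-1$. We fix an orthonormal basis $(Y_\iota)$ of real spherical harmonics, with $Y_0$ constant. Transposes refer to the bilinear $L^2$ pairings.

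\medskip
\noindent
For $z\in\cQ$, let $G(z)$ be the inverse of $P-z^2$ on $L^2(\R^n)$. Since $V$ is real, $\|G(z)\|\leq|\Im z^2|^{-1}$. Define $E(z):L^2(S^{n-1})\to L^2(B)$ by
$$
E(z)Y(t\theta)=k\,t^{1-n/2}J_{\nu_\ell}(kzt)\,Y(\theta),\qquad Y\in\cH_\ell,\quad t>0,\ \theta\in S^{n-1}.
$$
When $V=0$, the radial kernels of $\cR$ and $G$ are $k^2(tt')^{1-n/2}J_\nu(kzt_<)$ times $\frac{i\pi}2H^{(1)}_\nu(kzt_>)$ and $-\frac{i\pi}2H^{(2)}_\nu(kzt_>)$, respectively. Marking this case by a subscript, we get $\cR_0=G_0+i\pi EE^t$ on $L^2(B)$. Hence $I+V\cR_0=(I+VG_0)(I+i\pi(V-VGV)EE^t)$. With
$$
S(z)=I+i\pi E^t(V-VGV)E,
$$
which is holomorphic in $\cQ$, the identity $\cR=\cR_0(I+V\cR_0)^{-1}$ gives
\begin{equation}\label{RS}
\begin{split}
\cR&=G+i\pi(I-GV)E\,S^{-1}E^t(I-VG),\\
S^{-1}&=I-i\pi E^t(V-V\cR V)E.
\end{split}
\end{equation}
In particular, $\cR$ and $S^{-1}$ have the same poles in $\cQ$, with the same orders.

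\medskip
\noindent
We shall use standard facts about Bessel functions from~\cite{Wa}, and the following form of Debye's asymptotics, which is uniform down to $\nu=0$.

\begin{lemma}\label{bessel}
For $0\leq h\nu\leq\cO(1)$ and $x$ in a compact subset of $\{\Im x<0\}$,
$$
h\,x\partial_x\log J_\nu(kx)=\sqrt{h^2\nu^2-x^2}+\cO(h),
$$
where the square root has a positive real part.
\end{lemma}

\begin{proof}
The zeros of $J_\nu$ are real, and the $i$th positive zero $x_i$ satisfies $x_i\geq i$. By the product formula, the left hand side is $f=h\nu+2h\sum_i k^2x^2/(k^2x^2-x_i^2)$. So $f$, and hence also $f'$, is locally uniformly bounded in $\Im x<0$. Bessel's equation reads $f^2+hxf'=h^2\nu^2-x^2$, and $f>0$ on the negative imaginary axis.
\end{proof}

\noindent
For $x\in\cQ$ the square root lies in the open first quadrant. Its real part is at least $|\Im x|$, and has a positive derivative with respect to $h^2\nu^2$. For large orders we use $|J_\nu(x)|\leq|x/2|^\nu e^{|\Im x|}/\Gamma(\nu+1)$, and fix $\Lambda\geq2$ such that
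\begin{equation}\label{large}
|J_{\nu_\ell}(kx)|\leq e^{-2\ell}\quad\hbox{when }\ \ell\geq\Lambda k/3,\quad |x|\leq|z_0|\,{\rm diam}\,B.
\end{equation}

\medskip
\noindent
Let $R_*=(R_0+R_1)/2$ and $\gamma=\min(1,|\Im z_0|(R_*-R_0)/2)$. Let $\tau>0$ be small. Until it is fixed below, constants do not depend on it. The mirror will be placed at the complex radius $\rho=R_*-i\tau/2$. We write
$$
z=z_0e^u,\qquad j_\ell(u)=J_{\nu_\ell}(kz_0\rho e^u),\qquad |u|\leq a_0,
$$
where $a_0>0$ is a constant so small that $z_0\rho e^u$ stays in a compact subset of $\cQ$. For $\ell\leq\Lambda k$, $|u|\leq a_0$ and $0\leq s\leq a_0$, Lemma~\ref{bessel} gives
\begin{equation}\label{j1}
\Big|\frac{j_\ell'(u)}{j_\ell(u)}\Big|\asymp k,\qquad
\frac1C\leq\Big|\frac{j_{\ell+1}(u)}{j_\ell(u)}\Big|\leq e^{(C-c\ell)/k},
\end{equation}
\begin{equation}\label{j2}
\Big|\frac{j_\ell(-s)}{j_\ell(0)}\Big|\leq Ce^{-cs\ell^2/k}\Big|\frac{j_0(-s)}{j_0(0)}\Big|.
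\end{equation}
For the second estimate in (\ref{j1}), use $xJ_{\nu+1}=\nu J_\nu-xJ_\nu'$. If $f$ is the square root in the lemma, the modulus of the quotient is $|(h\nu-f)/(h\nu+f)|^{1/2}+\cO(h)$.

\medskip
\noindent
Let $L$ be the largest $\ell$ with $|j_\ell(0)|\geq e^{\gamma k/2}$. As $|\Im(z_0\rho)|\geq2\gamma$, we have $|j_0(0)|\geq e^{\gamma k}$. Thus $ck\leq L\leq\Lambda k/3$ and $|j_L(0)|\asymp e^{\gamma k/2}$. Put
$$
w_\ell=\frac{j_\ell(0)}{j_L(0)}\ \ (\ell\leq L),\qquad w_\ell=1\ \ (\ell>L),\qquad
g_\ell(u)=\frac{j_\ell(u)}{w_\ell\, j_L(0)},
$$
and let $w$ act as $w_\ell$ on $\cH_\ell$. By (\ref{j1}),
\begin{equation}\label{wg}
\begin{split}
&g_\ell(0)=1,\quad |w_\ell|\geq C^{-1}e^{c(L-\ell)}\qquad(\ell\leq L),\\
&|g_\ell(0)|\leq e^{-c(\ell-L)}\qquad (L\leq\ell\leq\Lambda k).
\end{split}
\end{equation}

\medskip
\noindent
For the sake of Theorem~\ref{T2}, we allow a slightly more general background. Call $V_0$ {\it admissible} if $V_0=V'+V''$, with $V',V''$ real and
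$$
{\rm supp}\,V'\subset\{|x|\leq R_0\},\quad\|V'\|_{L^\infty}\leq k,\qquad
{\rm supp}\,V''\subset B,\quad \|V''\|_{L^\infty}\leq e^{-k^2}.
$$
Let $|u|\leq\tau$, $\ell\leq\Lambda k$, and let $Y\in\cH_\ell$ be a unit vector. Taking the imaginary part in Green's formula, we see that the norm of $E(z)Y$ on $\{|x|\leq t\}$ is at most $Ck|J_{\nu_\ell}(kzt)|$, for $R_0\leq t\leq R_1$. Moreover, $\partial_t\log|J_{\nu_\ell}(kzt)|\geq k|\Im z|-C$ there. Using (\ref{large}) for $\ell>\Lambda k$, we obtain
$$
\|1_{|x|\leq R_0}Ew^{-1}\|\leq e^{(-3\gamma/2+C\tau)k},\qquad
\|1_{|x|\leq R_*+\tau}Ew^{-1}\|\leq e^{(\gamma/2+C\tau)k},
$$
while $\|E\|\leq e^{Ck}$. Suppose that $V=V_0+W$, where $V_0$ is admissible and $W$ is real, supported in $||x|-R_*|\leq\tau$, with $\|W\|_{L^\infty}\leq e^{(-\gamma+C\tau)k}$. Then $\|VEw^{-1}\|\leq e^{(-\gamma/2+C\tau)k}$. Since $G=\cO(1)$, it follows for small $\tau$ that
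\begin{equation}\label{born}
w^{-1}Sw^{-1}=w^{-2}+i\pi w^{-1}E^tWEw^{-1}+\cO(e^{-\gamma k/2}).
\end{equation}
The background now appears in the error term only. By (\ref{large}), the part of (\ref{born}) in the rows or columns of degree $>\Lambda k$ agrees with the identity up to $\cO(e^{-\gamma k/2})$. Let $\cM(u)$ be the Schur complement of (\ref{born}) on $\bigoplus_{\ell\leq\Lambda k}\cH_\ell$. It is holomorphic, and it is given by the corresponding block of (\ref{born}), with an error of the same size. Its inverse is a block of $wS^{-1}w$, and has the same poles as $S^{-1}$, with the same orders.

\medskip
\noindent
It remains to describe the potentials $W$. Let $0<a\ll\tau$. A {\it profile} is a finite sum $U=\sum_i\mu_i\otimes Z_i$, where $\mu_i$ is a complex measure on $D(a)$ and $Z_i$ is a spherical harmonic of degree $\leq\Lambda k$. We put $\|U\|=\sum_i\|\mu_i\|\,\|Z_i\|_{L^\infty}$ and $(\mu*f)(u)=\int f(u+s)\,d\mu(s)$. To $U$ we associate the symmetric matrix
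\begin{equation}\label{B}
\cB(u;U)_{\iota\iota'}=\sum_i\big(\mu_i*(g_\ell g_{\ell'})\big)(u)\int_{S^{n-1}}Z_iY_\iota Y_{\iota'},
\end{equation}
where $\ell,\ell'\leq\Lambda k$ are the degrees of $Y_\iota,Y_{\iota'}$. It describes complex potentials concentrated on spheres with complex radii $\rho e^s$. We now imitate these by real smooth ones.

\medskip
\noindent
Fix $0\leq\chi\in C_0^\infty((-1,1))$, equal to $1$ on $[-1/2,1/2]$, and let $p_i$ be the real orthonormal polynomials for the weight $\chi$. They satisfy $|p_i|\leq C^{i+1}$ in $D(2)$. For $d=\lceil C_1\tau k\rceil$ and $\zeta\in\C$, $|\zeta-R_*|\leq\tau$, let
$$
\psi_\zeta(t)=\frac1\tau\chi\Big(\frac{t-R_*}\tau\Big)\sum_{i\leq d}p_i\Big(\frac{t-R_*}\tau\Big)p_i\Big(\frac{\zeta-R_*}\tau\Big).
$$
Then $\int\psi_\zeta f\,dt=f(\zeta)$ for polynomials of degree $\leq d$, $\overline{\psi_\zeta}=\psi_{\bar\zeta}$, and $\|\psi_\zeta\|_{L^1}\leq C^d$. Consider $f(t)=J_{\nu_\ell}(kzt)J_{\nu_{\ell'}}(kzt)$, with $\ell,\ell'\leq\Lambda k$. We have $|f'/f|\leq Ck$ in a fixed complex neighborhood of $R_*$. By Cauchy's inequalities on the circle of radius $C_1\tau$, $f$ differs from its Taylor polynomial of degree $d$ by at most $(C/C_1)^d|f(R_*)|$ when $|t-R_*|\leq\tau$. Choosing $C_1$ large, and then fixing $\tau$ small, we get
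$$
\Big|\int\psi_\zeta f\,dt-f(\zeta)\Big|\leq e^{-\tau k}|f(\rho)|,\qquad
|f(\bar\rho)|\leq e^{-c\tau k}|f(\rho)|.
$$
The second inequality holds because the square root in Lemma~\ref{bessel} has a positive imaginary part. It is the reason for using a complex radius. Define
$$
W_U(t\theta)=2\Re\left(\frac1{i\pi k^2j_L(0)^2\,t}\sum_iZ_i(\theta)\int\psi_{\rho e^s}(t)\,d\mu_i(s)\right).
$$
The expression in parentheses contributes (\ref{B}) to the entries of the middle term on the right of (\ref{born}), and its complex conjugate involves the values of $f$ near $\bar\rho$. For $|u|\leq a$, the total error in each entry is therefore at most $e^{(Ca-c\tau)k}\|U\|$. Taking for $K$ a small multiple of $\tau$, and recalling (\ref{RS}), we arrive at the following result.

\begin{prop}\label{red}
There is $K>0$ such that the following holds for each sufficiently small $a>0$. Let $U$ be a profile with $\|U\|\leq e^{Kk}$, and let $V=V_0+W_U$ with $V_0$ admissible. Then $W_U$ is real, smooth, supported in $\{R_0<|x|<R_1\}$, and $\partial^\alpha W_U=\cO_\alpha(e^{-\gamma k/2})$. For $u\in D(a)$,
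\begin{equation}\label{M}
\cM(u)=w^{-2}+\cB(u;U)+\cO(e^{-Kk}),
\end{equation}
and $\cM$ depends continuously on $V\in L^\infty$. The functions $\cM(u)^{-1}$ and $\cR(z_0e^u)$ have the same poles with the same orders, and
\begin{equation}\label{MR}
\|\cM(u)^{-1}\|\leq e^{Ck}\big(1+\|\cR(z_0e^u)\|\big).
\end{equation}
\end{prop}

\noindent
We fix $a\leq a_0/2$ so small that, in addition, $|g_0(-a/2)|^{-2}\leq e^{Kk/2}$.

\section{An approximation lemma}

The entries of (\ref{B}) are convolutions. We show here that their Taylor coefficients can be prescribed up to order $\eps k$, at a small exponential cost.

\begin{lemma}\label{runge}
Let $\ell,\ell'\leq\Lambda k$, $|s_0|\leq a$, and $F(s)=(j_\ell j_{\ell'})(s_0+s)/(j_\ell j_{\ell'})(s_0)$. Let $\eps>0$ be smaller than a suitable constant. For every bounded holomorphic function $f$ in $D(\eps)$ there is a measure $\mu$ on $\overline{D(\eps)}$, depending linearly on $f$, such that $\mu*F-f$ vanishes at $0$ to order at least $\eps k$, and
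$$
\|\mu\|\leq e^{C\eps\log(1/\eps)k}\sup|f|.
$$
\end{lemma}

\begin{proof}
Write $F=e^{k\psi}$, $\psi(0)=0$. By Lemma~\ref{bessel}, $\psi$ is uniformly bounded in $D(a_0/2)$, and with $x=z_0\rho e^{s_0+s}$,
$$
\psi''=-x^2\big((h^2\nu_\ell^2-x^2)^{-1/2}+(h^2\nu_{\ell'}^2-x^2)^{-1/2}\big)+\cO(h).
$$
Both terms in the parenthesis have positive real parts, so $|\psi''|\geq c$.

Let $d=\lceil\eps k\rceil$ and $a_1=a_0/8$. Let $q$ be a polynomial of degree $<d$, let $\|q\|$ be the largest modulus of its coefficients, and put $Q=F^{-1}q(h\partial)F$. Cauchy's inequalities on circles of radius $d/k$ give $|(h\partial)^iF|\leq e^{Cd}|F|$ in $D(2a_1)$, for $i\leq d$. Hence $|Q|\leq e^{Cd}\|q\|$ there.

For $\sigma$ in a disc of fixed radius about $\psi'(0)$, the phase $\psi(s)-\sigma s$ has a non-degenerate critical point near $0$. Let $\Gamma\subset D(a_1)$ be a segment of small fixed length through this point, in the direction of steepest descent, and let $I=\int_\Gamma e^{-k\sigma s}F\,ds$. By Laplace's method, the integral of $|e^{-k\sigma s}F|$ over $\Gamma$ is at most $C|I|$, and its values at the endpoints are at most $e^{-ck}|I|$. Integration by parts gives
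$$
\int_\Gamma e^{-k\sigma s}FQ\,ds=q(\sigma)I+\cO(e^{Cd-ck})\|q\|\,|I|.
$$
So $|q(\sigma)|\leq C\sup_{D(a_1)}|Q|+e^{Cd-ck}\|q\|$. Since $\|q\|\leq e^{Cd}\sup_\sigma|q(\sigma)|$, the last term can be absorbed when $\eps$ is small, and $\|q\|\leq e^{Cd}\sup_{D(a_1)}|Q|$. The three circles theorem with radii $\eps,a_1,2a_1$ now yields
$$
\|q\|\leq e^{Cd\log(1/\eps)}\sup_{D(\eps)}|q(h\partial)F|.
$$
We have $|h^if^{(i)}(0)|\leq\sup|f|$ for $i<d$. Hence the linear form $q(h\partial)F\mapsto(q(h\partial)f)(0)$, defined on a subspace of $C(\overline{D(\eps)})$, has norm at most $e^{Cd\log(1/\eps)}\sup|f|$. By the Hahn--Banach theorem it is given by a measure $\mu$ of the same norm, and then $(\mu*F)^{(i)}(0)=f^{(i)}(0)$ for $i<d$. To have linearity, choose the measures for $f=(u/\eps)^i$, $i<d$, and superpose them.
\end{proof}

\noindent
From now on there are two more parameters, $0<r\ll\eps\ll1$, and we put
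$$
\eps_1=\eps^{1/3},\qquad \Theta=\exp(\eps^{1/4}k).
$$
The quantity $\Theta$ dominates $e^{C\eps_1\log(1/\eps_1)k}$, all powers of $k$, and all constants depending on $\eps$ and $r$. {\it The exponents $C$ in expressions $\Theta^{C}$ will never depend on $\eps$, $r$ or $k$.} We call a quantity {\it negligible} if, for any given $M$, it is bounded by $\Theta^{-M}$ in $D(6r)$, provided that first $\eps$, then $r$, and then $h$ are chosen small enough. For example, $e^{-ck}$ is negligible. By Schwarz's lemma, so is a holomorphic function which is bounded by $\Theta^C$ in $D(\eps)$ and vanishes to order $\eps k$ at $0$. The value of $M$ will be fixed in Section 5.

\medskip
\noindent
We shall need some measures located near $s=-a/2$, that is, slightly inside the mirror, where the higher partial waves hardly reach. Say that such a measure has {\it size} $X$ if $\|\mu\|\leq X|g_0(-a/2)|^{-2}$. If it is supported in $|s+a/2|\leq\eps'$, where $\eps\leq\eps'\leq3\eps_1$, then (\ref{j1}) and (\ref{j2}) give
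\begin{equation}\label{deep}
|\mu*(g_\ell g_{\ell'})|\leq X\,e^{C\eps'k-c(\ell^2+\ell'^2)/k}\,|g_\ell g_{\ell'}|\quad\hbox{in } D(\eps).
\end{equation}

\begin{prop}\label{meas}
There is a measure $\mu_0$ of size $e^{C\eps\log(1/\eps)k}$, supported in $|s+a/2|\leq\eps$, such that $w_0^{-2}+g_0^2+\mu_0*g_0^2$ is negligible. For $1\leq i\leq\eps_1k$ there are measures $\mu_i,\widetilde\mu_i$ of size $\Theta$, supported in $|s+a/2|\leq3\eps_1$, such that the following functions are negligible:
$$
\mu_i*g_\ell^2\ \ (0\leq\ell<i),\qquad \mu_i*g_i^2-e^{-2\nu_iu},\qquad
\widetilde\mu_i*(g_0g_{2i}),\qquad\widetilde\mu_i*g_i^2-1.
$$
\end{prop}

\begin{proof}
The first statement is Lemma~\ref{runge} with $s_0=-a/2$. For the others, let $\partial=\partial_u$. The recurrences $(x\partial_x\mp\nu)J_\nu=\mp xJ_{\nu\pm1}$ give
$$
(\partial+2\nu_{l+1})j_{l+1}^2=-(\partial-2\nu_l)j_l^2,
$$
$$
(\partial+2l+2)(j_{i+l+1}j_{i-l-1})=(\partial-2l)(j_{i+l}j_{i-l}).
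$$
Iterating, we obtain
\begin{align*}
\prod_{l=0}^{i-1}(\partial-2\nu_l)\,j_\ell^2&=\pm\prod_{l=0}^{\ell-1}(\partial-2\nu_l)\prod_{l=\ell+1}^{i}(\partial+2\nu_l)\,j_i^2,\qquad \ell<i,\\
\prod_{l=1}^{i}(\partial+2l)\,(j_0j_{2i})&=\prod_{l=0}^{i-1}(\partial-2l)\,j_i^2.
\end{align*}
Both identities have the form $p(\partial)F=\lambda\,q(\partial)g_i^2$, where $F=g_\ell^2$ or $F=g_0g_{2i}$, and $|\lambda|\leq C^i$. The polynomials $p,q$ are monic of degree $i$, with roots $\cO(i)$, and $p$ does not depend on $\ell$. Take $\sigma=-2\nu_i$ in the first case and $\sigma=0$ in the second. Then $q(\sigma)=0$ and $|p(\sigma)|\geq(i/C)^i$.

Lemma~\ref{runge}, with $2\eps_1$ in place of $\eps$, gives a measure $\mu'$ near $-a/2$, of size $e^{C\eps_1\log(1/\eps_1)k}$, such that $e=\mu'*g_i^2-e^{\sigma u}$ vanishes to order $2\eps_1k$ at $0$. Define $\mu$ by
$$
\mu*f=p(\sigma)^{-1}p(\partial)(\mu'*f),
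$$
expressing the derivatives by Cauchy's formula on a circle of radius $\eps_1$. This multiplies the mass by at most $(C/\eps_1)^i$, so $\mu$ has the stated support and size. Finally,
$$
\mu*g_i^2-e^{\sigma u}=\frac{p(\partial)e}{p(\sigma)},\qquad \mu*F=\frac{\lambda\,q(\partial)e}{p(\sigma)}.
$$
These functions are bounded by $\Theta$ in $D(\eps)$ and vanish to order $\eps_1k$ at $0$.
\end{proof}

\section{A model with simple poles}

In this section we construct a profile for which the row and the column of $Y_0$ in (\ref{M}) are negligible, while the inverse of the remaining block has many poles, all simple and well separated. We begin with the radial profile
$$
U_1=\Big(\delta_0+\mu_0+\sum_{1\leq i\leq\eps_1k}\beta_i\mu_i\Big)\otimes1,\qquad|\beta_i|\leq\Theta^{-3},
$$
where $\delta_0$ is the Dirac mass at $s=0$. Terms with $\beta_i$, $i>\eps_1k$, are understood to be zero. By Proposition~\ref{meas} and (\ref{deep}), the matrix $w^{-2}+\cB(u;U_1)$ is equal, up to a negligible error, to $0$ on $\cH_0$ and to the scalar $A_\ell(u)$ on $\cH_\ell$, where
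\begin{align*}
A_\ell&=w_\ell^{-2}+\Big(\delta_0+\mu_0+\sum_{1\leq i<\ell}\beta_i\mu_i\Big)*g_\ell^2+\beta_\ell e^{-2\nu_\ell u},&&1\leq\ell\leq 3L/4,\\
A_\ell&=w_\ell^{-2}+g_\ell^2,&&3L/4<\ell\leq\Lambda k.
\end{align*}
These functions are bounded by $\Theta$ in $D(\eps)$. We claim that the $\beta_i$ can be chosen so that
\begin{equation}\label{sep}
|A_\ell(0)|\geq\Theta^{-C},\qquad|A_\ell|+|A_\ell'|\geq\Theta^{-C}\ \hbox{ in }D(\eps/2),
\end{equation}
and so that zeros of different $A_\ell$ in $D(\eps/2)$ are at least $\Theta^{-C}$ apart. By Jensen's formula, a function $A_\ell$ satisfying (\ref{sep}) has $\cO(k)$ zeros in $D(\eps/2)$.

\medskip
\noindent
Call $\ell$ {\it low} if $1\leq\ell\leq\eps_1k$, and {\it critical} if $3L/4<\ell<5L/4$. The other values give no zeros, and satisfy (\ref{sep}) for any $\beta_i$. Indeed, since $\eps\log(1/\eps)\ll\eps_1^2$, (\ref{wg}) and (\ref{deep}) show that in $D(\eps)$ we have $A_\ell=g_\ell^2(1+o(1))$ for $\eps_1k<\ell\leq3L/4$, and $A_\ell=1+o(1)$ for $\ell\geq5L/4$.

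\medskip
\noindent
For critical $\ell$, write $A_\ell=w_\ell^{-2}(1+e_\ell)$, with $e_\ell(u)=j_\ell(u)^2/j_L(0)^2$. By (\ref{j1}), in $D(\eps)$,
$$
|e_\ell'/e_\ell|\asymp k,\qquad c\leq|e_{\ell+1}/e_\ell|\leq1-c,\qquad |w_\ell|^2\leq\Theta\max(1,|e_\ell|),
$$
and $e_L(0)=1$. This gives (\ref{sep}), and shows that zeros belonging to different critical $\ell$ are at least $c/k$ apart. Given $u\in D(3r)$, there is a critical $\ell$ with $|e_\ell(u)|\asymp1$. For bounded $v$ we then have $\log e_\ell(u+hv)=\log e_\ell(u)+\lambda v+\cO(h)$, with $|\lambda|\asymp1$. This function takes a value in $i\pi+2\pi i\mathbf{Z}$ for some $|v|\leq C$. Thus
\begin{equation}\label{dense}
\hbox{each $u\in D(3r)$ is within $C/k$ of a zero of some critical $A_\ell$.}
\end{equation}

\medskip
\noindent
For low $\ell$ we choose $\beta_1,\beta_2,\ldots$ in turn. We have $A_\ell=e^{-2\nu_\ell u}(F+\beta_\ell)$, where $F$ depends only on the previous choices, and $|F''|\leq\Theta^2$ in $D(3\eps/4)$. Cover $D(\eps/2)$ by $\cO(\Theta^{12})$ discs of radius $\Theta^{-6}$. If $|F'|\leq\Theta^{-10}$ somewhere in such a disc, then $F$ varies by $\cO(\Theta^{-10})$ in it. So the set of $\beta$ for which $|F+\beta|+|F'|\leq\Theta^{-10}$ somewhere in $D(\eps/2)$ has area $\cO(\Theta^{-8})$. Consider next the $\cO(k^2)$ points consisting of $0$ and the zeros in $D(\eps/2)$ of the critical and of the previous low functions. The set of $\beta$ for which $|F+\beta|\leq\Theta^{-10}$ at one of them has an even smaller area. Any $\beta_\ell\in D(\Theta^{-3})$ outside these two sets will do, and the claim is proved.

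\medskip
\noindent
By (\ref{sep}), the bound on $A_\ell''$, and Rouch\'e's theorem, the zeros $\zeta$ of $\prod_\ell A_\ell$ in $D(\eps/3)$ are simple and at least $\Theta^{-C}$ away from each other and from $0$, and
\begin{equation}\label{dist}
|A_\ell(u)|\geq\Theta^{-C}\min\big(1,{\rm dist}(u,A_\ell^{-1}(0))\big),\qquad u\in D(\eps/3).
\end{equation}

\bigskip
\noindent
A zero of $A_\ell$ still has multiplicity $\dim\cH_\ell$ in the matrix, and we have to split it without disturbing the row of $Y_0$. For this we use harmonics of degree $2\ell$. Put $\widetilde\mu_\ell=\delta_0$ for critical $\ell$, and let
$$
U_2(Z)=\sum_{\ell\ {\rm low\ or\ critical}}\widetilde\mu_\ell\otimes Z_\ell,\qquad Z=(Z_\ell)\in\bigoplus\cH_{2\ell},\quad\|Z\|\leq2,
$$
with the Hilbert norm on the direct sum. The entries of $\cB(u;U_2(Z))$ in a row of degree $\ell$ are bounded by $\Theta^C|g_\ell(0)|$ in $D(\eps)$. The row of $Y_0$ involves only the functions $\widetilde\mu_\ell*(g_0g_{2\ell})$. It is negligible, by Proposition~\ref{meas} for low $\ell$, and by (\ref{wg}) for critical $\ell$, since then $3L/2<2\ell\leq\Lambda k$.

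\begin{lemma}\label{square}
If $f\in\cH_\ell$, $1\leq\ell\leq\Lambda k$, then the orthogonal projection $g$ of $f^2$ onto $\cH_{2\ell}$ satisfies $\|g\|\geq k^{-C}\|f\|^2$.
\end{lemma}

\begin{proof}
View spherical harmonics as homogeneous harmonic polynomials on $\C^n$, and let $\mathcal N$ be the $O(n)$-orbit of $y=(1,i,0,\ldots,0)$. Since $\cH_\ell$ is irreducible, the mean of $|f|^2$ over $\mathcal N$ is $\kappa_\ell\|f\|^2$, where $\kappa_\ell\dim\cH_\ell$ is the squared norm of the form $f\mapsto f(y)$. This form has extreme weight for the rotations of the $(x_1,x_2)$-plane, so its norm is attained at $f=(x_1-ix_2)^\ell$. This polynomial takes the value $2^\ell$ at $y$, and its $L^2$ norm lies between $(2\ell)^{-C}$ and $C$. Hence $(2\ell)^{-C}\leq4^{-\ell}\kappa_\ell\leq(2\ell)^C$. Now $f^2-g$ is divisible by $x\cdot x$, which vanishes on $\mathcal N$. The Cauchy--Schwarz inequality on $\mathcal N$ gives $\kappa_{2\ell}\|g\|^2\geq\kappa_\ell^2\|f\|^4$.
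\end{proof}

\noindent
For a zero $\zeta\in D(6r)$ of $A_\ell$, let $B_\zeta(Z)$ be the diagonal block of $\cB(\zeta;U_2(Z))$ on $\cH_\ell$. It is a complex symmetric matrix, linear in $Z$. We have $|(\widetilde\mu_\ell*g_\ell^2)(\zeta)|\geq\Theta^{-1}$. Taking $Z_\ell=\bar g/\|g\|$ and the other components equal to zero, we deduce from Lemma~\ref{square} that
\begin{equation}\label{rich}
\sup_{\|Z\|\leq1}|f^tB_\zeta(Z)f|\geq\Theta^{-2}\|f\|^2,\qquad f\in\cH_\ell.
\end{equation}

\begin{lemma}\label{split}
There is $Z$, $\|Z\|\leq1$, such that every $B_\zeta(Z)$ has simple eigenvalues, at least $\Theta^{-C}$ apart, with spectral projections of norm at most $\Theta^C$.
\end{lemma}

\begin{proof}
Let $\mathcal D(Z)$ be the product of the discriminants of the matrices $B_\zeta(Z)$. It is a homogeneous polynomial of degree $d\leq k^C$. We first show that $\mathcal D\not\equiv0$. Otherwise some $B_\zeta(Z)$ has, on an open set, a multiple eigenvalue $\lambda(Z)$ which depends holomorphically on $Z$, together with its eigenspace. A multiple eigenvalue of a complex symmetric matrix has an eigenvector $f\neq0$ with $f^tf=0$, because either the eigenspace has dimension $\geq2$ or there is a Jordan block. Choose such an $f$ at one point, extend it holomorphically as an eigenvector, and differentiate the eigenvalue equation there. We get $f^tB_\zeta(Z')f=d\lambda(Z')f^tf=0$ for all $Z'$, contrary to (\ref{rich}).

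Let $Z$ maximize $|\mathcal D|$ in the closed unit ball. Then $|\mathcal D|\leq e|\mathcal D(Z)|$ in the ball of radius $1+1/d$. By Schwarz's lemma, $\mathcal D$ has no zeros within distance $1/(4d)$ of $Z$. In that neighborhood the eigenvalues $\lambda_p$ of $B_\zeta$ are simple, holomorphic and bounded by $\Theta^C$. The spectral projections are $\Pi_p=f_pf_p^t$, where $f_p^tf_q=\delta_{pq}$, and
$$
d\lambda_p(Z')=f_p^tB_\zeta(Z')f_p,\qquad f_q^tB_\zeta(Z')f_p=(\lambda_p-\lambda_q)f_q^t\,d\Pi_p(Z')f_p\quad(q\neq p).
$$
Cauchy's inequalities and (\ref{rich}) give $\|\Pi_p\|=\|f_p\|^2\leq\Theta^C$ within distance $1/(8d)$ of $Z$, and then $\|d\Pi_p\|\leq\Theta^C$ at $Z$. The function $\vartheta=\lambda_p-\lambda_q$ has no zeros, so we may apply Cauchy's inequalities to its square root. They give $|d\vartheta|\leq\Theta^C|\vartheta|^{1/2}$ at $Z$. For $f=f_p+if_q$ and $\|Z'\|\leq1$, it follows that
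$$
|f^tB_\zeta(Z')f|=|d\vartheta(Z')+2if_q^tB_\zeta(Z')f_p|\leq\Theta^C|\vartheta|^{1/2}.
$$
Since $f_p^tf=1$, we have $\|f\|\geq\Theta^{-C}$, and (\ref{rich}) yields $|\vartheta|\geq\Theta^{-C}$.
\end{proof}

\noindent
With this $Z$, let $U_0=U_1+\eta U_2(Z)$, where $\eta=\Theta^{-C_2}$ and $C_2$ is large compared with all the exponents met so far. On $\bigoplus_{1\leq\ell\leq\Lambda k}\cH_\ell$, let $A(u)$ be the sum of $\bigoplus A_\ell(u)$ and the corresponding block of $\eta\cB(u;U_2(Z))$.

\medskip
\noindent
Outside the discs $|u-\zeta|<\eta^{2/3}$, (\ref{dist}) and a Neumann series give $\|A(u)^{-1}\|\leq\eta^{-1}$. In such a disc, with $\zeta\in D(6r)$ and $A_\ell(\zeta)=0$, the block complementary to $\cH_\ell$ has an inverse of norm at most $\Theta^C$. The Schur complement on $\cH_\ell$ is
$$
A_\ell'(\zeta)(u-\zeta)+\eta B_\zeta(Z)+\cO(\Theta^C\eta^{4/3}),
$$
with $C$ independent of $C_2$. The sum of the first two terms is singular at $\dim\cH_\ell$ points, which are within $\eta\Theta^C$ of $\zeta$ and at least $\eta\Theta^{-C}$ apart. The norm of its inverse is at most $\Theta^C$ divided by the distance to these points. By Rouch\'e's theorem for matrix functions, each of the discs of radius $\eta^{7/6}$ about them contains exactly one zero $u_j$ of $\det A$, which is simple, and $\|A^{-1}\|\leq\eta^{-2}$ outside these discs. Inside, we apply the maximum principle to $(u-u_j)A(u)^{-1}$. Recalling (\ref{dense}), and that $\dim\cH_\ell\geq ck^{n-2}$ for critical $\ell$, we have proved the following.

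\begin{prop}\label{model}
There is a profile $U_0$, with $\|U_0\|\leq e^{Kk}/2$, and a symmetric matrix $A(u)$, holomorphic in $D(\eps)$, such that $w^{-2}+\cB(u;U_0)-(0\oplus A(u))$ is negligible, and:
\begin{enumerate}
\item[\rm(i)] In $D(\eps)$ we have $\|A\|\leq\Theta^C$, and the entries of $A(u)-A(0)$ in a row of degree $\ell$ are bounded by $\Theta^C|g_\ell(0)|$.
\item[\rm(ii)] There are at most $k^C$ zeros $u_j$ of $\det A$ in $D(5r)$. They are simple, and at least $\Theta^{-C}$ away from each other and from $0$. In $D(4r)$, $\|A(u)^{-1}\|\leq\Theta^C/\min_j|u-u_j|$.
\item[\rm(iii)] Each point of $D(3r)$ has at least $ck^{n-2}$ of the $u_j$ within distance $C/k$.
\end{enumerate}
\end{prop}

\section{The coupling and end of the proof}

The $u_j$ may come in exponentially tight clusters. Nevertheless, poles at these points can cancel a holomorphic function to order $ck^n$, with residues that are only exponentially large. This is the step which produces the power $h^{-n}$.

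\begin{lemma}\label{interp}
Let $v_j$ be points in $\{r\leq|u|\leq4r\}$, at least $\Theta^{-C}$ apart, such that each point of $\{6r/5\leq|u|\leq2r\}$ has at least $ck^{n-2}$ of them within distance $C/k$. There is $c_1=c_1(r)\in(0,1)$ such that the following holds with $N=\lfloor c_1k^n\rfloor$. For every $H$ holomorphic near $\overline{D(2r)}$ there are numbers $d_j$, depending continuously on $H$ and on the points, such that
$$
H(u)-\sum_j\frac{d_j}{u-v_j}=\cO(u^N)\ \hbox{ as }u\to0,\qquad |d_j|\leq\Theta^C\sup_{D(2r)}|H|.
$$
\end{lemma}

\begin{proof}
Let $f$ be a polynomial in $1/u$ of degree $\leq N$, without constant term. We claim that
\begin{equation}\label{sampling}
\max_{|u|=2r}|f|\leq\Theta^C\max_j|f(v_j)|.
\end{equation}
We may assume that the left hand side is $1$. Put
$$
M(t)=\log\max_{|u|=2re^{-t}}|f|,\qquad\varphi(t)=N(2t_+)^{2n},\qquad t_+=\max(t,0).
$$
Then $M(0)=0$ and $M(t)\leq Nt_+$. So $M-\varphi$ attains its maximum over $\R$, which is $\geq0$, at some $t_*\in[0,1/2]$. Choose $u_*$ with $|u_*|=2re^{-t_*}\geq6r/5$ and $\log|f(u_*)|=M(t_*)\geq\varphi(t_*)$, and let
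$$
g(x)=e^{-\varphi'(t_*)x}f(u_*e^{-x})/f(u_*).
$$
At least $ck^{n-2}$ of the $v_j$ have the form $u_*e^{-x_j}$ with $|x_j|\leq s:=C/(rk)$, and these $x_j$ are at least $\Theta^{-C}$ apart. By the choice of $t_*$ and Taylor's formula,
$$
g(0)=1,\qquad |g(x)|\leq e^y\ \hbox{ for }|x|\leq7s,\qquad y:=\tfrac12(7s)^2\varphi''(t_*+7s).
$$
Here $y\leq CN/(rk)^2<ck^{n-2}$ if $c_1$ is small. We can therefore interpolate $g$ at $l=\lfloor y\rfloor+1$ of the $x_j$ by a polynomial of degree $<l$. By Hermite's formula on the circle $|x|=7s$, the error at $0$ is at most $e^y6^{-l}<1/2$. Lagrange's formula then gives $\max_j|g(x_j)|\geq\Theta^{-Cl}$. Since $\log\Theta\leq k$, we obtain
$$
\log\max_j|f(v_j)|\geq\varphi(t_*)-s\varphi'(t_*)-Cky-C\log\Theta.
$$
The two middle terms have a total modulus at most $C_rNk^{-1}(t_*+k^{-1})^{2n-2}$, where the subscript allows a dependence on $r$. This is at most $\varphi(t_*)$ when $t_*\geq C_r'k^{-1/2}$. For smaller $t_*$ it is $\cO_r(Nk^{-n})=\cO_r(1)$. This proves (\ref{sampling}).

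By the residue theorem, the required vanishing at $0$ means that
$$
\sum_jd_jf(v_j)=-\frac1{2\pi i}\int_{|u|=2r}fH\,du
$$
for all $f$ as above. By (\ref{sampling}), this linear system has full rank, and its solution of least $\ell^2$ norm satisfies the stated bound. That solution depends continuously on the data.
\end{proof}

\noindent
We now couple $Y_0$ to the poles of the model. Choose $r_*\in(3r,4r)$ so that the circle $|u|=r_*$ is at distance at least $\Theta^{-1}$ from the $u_j$, and let $I$ index the $u_j$ in $D(r_*)$. Choose $\sigma=\Theta^{-C}$ so that the discs of radius $2\sigma$ about these points are disjoint and lie in $D(r_*)\setminus\{0\}$. Let $\Omega$ be $\overline{D(r_*)}$ with the open discs of radius $\sigma$ about them removed. Then $0\in\Omega$, and $\|A^{-1}\|\leq\Theta^C$ in $\Omega$. As $A$ is symmetric, the residue of $A^{-1}$ at $u_j$ has the form $f_jf_j^t$, where
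$$
A(u_j)f_j=0,\qquad f_j^tA'(u_j)f_j=1,\qquad\|f_j\|\leq\Theta^C.
$$
Let $\varrho=\Theta^{-C_3}$, with $C_3$ large compared with the exponents $C$ below, none of which depends on it. For $\xi$ in the polydisc $X=\{\xi\in\C^I;\ |\xi_j|\leq\varrho\}$, put
$$
v(u)=\sum_{j\in I}\frac{\xi_jf_j}{u-u_j},\qquad b=Av,\qquad b_0=v^tAv-\sum_{j\in I}\frac{\xi_j^2}{u-u_j}.
$$
The properties of the $f_j$ show that $b$ and $b_0$ are holomorphic in $D(\eps)$. Writing $A(u)f_j=(A(u)-A(u_j))f_j$, and using Proposition~\ref{model}(i) and the maximum principle, we see that the components of $b$ of degree $\ell$ are bounded by $\Theta^C\varrho|g_\ell(0)|$, and that $|b_0|\leq\Theta^C\varrho^2$.

\medskip
\noindent
By (\ref{B}), a profile $\mu\otimes Y_\iota$ contributes a single entry to the column of $Y_0$. It is a constant times $\mu*(g_0g_\ell)$, in the row $\iota$. Applying Lemma~\ref{runge} with $s_0=0$ for each $\iota$, we get a profile $U_3(\xi)$, supported in $|s|\leq\eps$ and continuous in $\xi$, with $\|U_3(\xi)\|\leq\Theta^C\varrho$, for which this column is $(b_0,b)$ up to a negligible error. Set
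$$
W_\xi=W_{U_0+U_3(\xi)}.
$$
We now fix $\eps$, and then $r$, so that all negligible terms are at most $\varrho^3$. For $V=V_0+W_\xi$, with any admissible $V_0$, Propositions~\ref{red} and~\ref{model} give, in $D(4r)$,
$$
\cM=\begin{pmatrix}b_0+\cO(\varrho^3)&b^t+\cO(\varrho^3)\\ b+\cO(\varrho^3)&\widetilde A\end{pmatrix},\qquad \widetilde A=A+\cO(\Theta^C\varrho).
$$
The function $\Delta=\det\widetilde A$ has no zeros in $\Omega$. In each removed disc it has exactly one zero $\widetilde u_j=u_j+\cO(\Theta^C\varrho)$, which is simple. The size of $\widetilde A$ is $\cO(k^{n-1})$, and for small $\eps$ we have $\Theta^{Ck^{n-1}}\leq e^{k^n}$. Hence
\begin{equation}\label{Delta}
|\Delta|\leq e^{k^n}\ \hbox{ in }D(r_*),\qquad|\Delta|\geq e^{-k^n}\ \hbox{ in }\Omega.
\end{equation}
The quotient $\det\cM/\Delta$ is the Schur complement of $\widetilde A$. In $\Omega$ it equals
$$
b_0-b^tA^{-1}b+\cO(\Theta^C\varrho^3)=-\sum_{j\in I}\frac{\xi_j^2}{u-u_j}+\cO(\Theta^C\varrho^3).
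$$

\medskip
\noindent
Let $N$ be as in Lemma~\ref{interp}, let $0\leq m\leq N/2$, and let $\kappa=e^{-C_4k^n}$, where $C_4\geq2$ will depend on $C_0$. Our aim is to make $\det\cM$ close to $\kappa u^m$. Consider
$$
F=\frac{\det\cM-\kappa u^m}{\Delta}=H(u)-\sum_{j\in I}\frac{c_j}{u-\widetilde u_j},
$$
where $H$ is holomorphic in $D(r_*)$. By (\ref{Delta}), $|\kappa u^m/\Delta|\leq\varrho^3$ in $\Omega$. Integrating $F$ over the small circles, and taking its Cauchy integral over $|u|=r_*$, we find
$$
c_j=\xi_j^2+\cO(\Theta^C\varrho^3),\qquad\sup_{D(2r)}|H|\leq\Theta^C\varrho^3.
$$
Apply Lemma~\ref{interp} to $H$ and to those points $\widetilde u_j$ for which $|u_j|\geq11r/10$. Its hypotheses hold by Proposition~\ref{model}. We obtain numbers $d_j=\cO(\Theta^C\varrho^3)$, and we put $d_j=0$ for the other $j\in I$. Then
$$
\Phi(\xi,V_0)=(c_j-d_j)_{j\in I}
$$
is continuous in $\xi$ and in $V_0\in L^\infty$, and $|\Phi_j-\xi_j^2|<\varrho^2$ since $C_3$ is large.

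\medskip
\noindent
Suppose that $\Phi(\xi,V_0)=0$. Then $F$ is holomorphic and bounded by $1$ in $D(r/2)$, and it vanishes to order $N$ at $0$. Thus $|F(u)|\leq(2|u|/r)^N$ there. Since $m\leq N/2$ and $N=\lfloor c_1k^n\rfloor$, there is $r_1>0$, independent of $k$ and $m$, such that
$$
|u^{-m}\Delta F|\leq e^{k^n}(2/r)^Nr_1^{N/2}\leq\kappa/2\quad\hbox{in }D(r_1).
$$
In other words,
\begin{equation}\label{det}
\det\cM(u)=\kappa u^m(1+e(u)),\qquad|e(u)|\leq1/2,\quad u\in D(r_1),
\end{equation}
with $e$ holomorphic. So the only possible pole of $\cM^{-1}$ in $D(r_1)$ is $0$, and its order is at most $m$. The order is exactly $m$, because the corner entry of $\cM^{-1}$ is $\Delta/\det\cM$, and $\Delta(0)\neq0$.

\medskip
\noindent
To estimate the norm, notice that $A^{-1}-f_jf_j^t/(u-u_j)$ is bounded by $\Theta^C$ in the $j$th removed disc. Hence, everywhere in $D(r_*)$, all the singular values of $A$ except possibly one are at least $\Theta^{-C}$. The same is true of $\widetilde A$. As $\widetilde A$ is obtained from $\cM$ by deleting a row and a column, all the singular values of $\cM$ except possibly two are at least $\Theta^{-C}$. Therefore $|\det\cM|\geq e^{-k^n}\|\cM^{-1}\|^{-2}$, and (\ref{det}) gives
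$$
\|\cM(u)^{-1}\|^2\geq\tfrac12\,e^{(C_4-1)k^n}|u|^{-m},\qquad u\in D(r_1).
$$
We have $|u|\leq C|z-z_0|$ and $m\leq k^n$. So (\ref{main}) follows from (\ref{MR}), once $C_4$ is large enough. Let us collect what has been obtained.

\begin{prop}\label{final}
Given $z_0,R_0,R_1,C_0$, there is $c>0$ such that, for small $h$ and $0\leq m\leq ch^{-n}$, the following holds. There are a closed polydisc $X\subset\C^I$ of radius $\varrho$, a continuous family of real potentials $W_\xi\in C_0^\infty(\{R_0<|x|<R_1\})$, $\xi\in X$, with $\partial^\alpha W_\xi=\cO_\alpha(e^{-c/h})$ uniformly, and a continuous map $\Phi(\xi,V_0)\in\C^I$, defined for $\xi\in X$ and admissible $V_0$, such that
\begin{equation}\label{degree}
|\Phi_j(\xi,V_0)-\xi_j^2|<\varrho^2,\qquad j\in I.
\end{equation}
If $\Phi(\xi,V_0)=0$, then the resolvent of $-h^2\Delta+V_0+W_\xi$ has the properties stated in Theorem~\ref{T1}.
\end{prop}

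\noindent
Theorem~\ref{T1} is now immediate. The given $V_0$ is admissible for small $h$. At each point of $\partial X$ we have $|\xi_j|=\varrho$ for some $j$. By (\ref{degree}), the linear homotopy between $\Phi(\cdot,V_0)$ and the map $\xi\mapsto(\xi_j^2)_{j\in I}$ therefore has no zeros on $\partial X$. The latter map has Brouwer degree $2^{|I|}\neq0$, so $\Phi(\cdot,V_0)$ has a zero in $X$.

\bigskip
\noindent
To prove Theorem~\ref{T2}, choose radii $t_1<t_2<\ldots$, with limit smaller than the radius of $B$, such that ${\rm supp}\,V_0\subset\{|x|\leq t_1\}$. Apply Proposition~\ref{final} with $z_j,t_j,t_{j+1},2$ in place of $z_0,R_0,R_1,C_0$, and with $h=1/k_j$, $m=m_j$. Denote the resulting objects by $c^j,X^j,W^j,\Phi^j$. We choose the $k_j$ successively, independently of the $m_j$, so large that $\omega(k_j)\leq c^j$ and
$$
\|k_j^2W^j_\xi\|_{C^j}\leq2^{-j}\exp(-k_{j-1}^2),\qquad\xi\in X^j,
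$$
where $k_0=1$. Taking them larger if necessary, we also arrange that
$$
V(\xi)=V_0+\sum_jk_j^2W^j_{\xi^j},\qquad\xi=(\xi^j)\in\prod_jX^j,
$$
always lies in the prescribed neighborhood of $V_0$. This potential is real, smooth and compactly supported in $B$, and it is continuous in $\xi$ for the product topology. For each $j$, the function
$$
V_0^j(\xi)=k_j^{-2}V(\xi)-W^j_{\xi^j}
$$
is admissible at the $j$th stage: $V_0$ and the earlier terms form $V'$, and the later terms form $V''$.

\medskip
\noindent
Fix $J$ and put $\xi^j=0$ for $j>J$. Since (\ref{degree}) holds for all admissible backgrounds, the degree argument applies on $X^1\times\cdots\times X^J$. It gives a solution of the equations
$$
\Phi^j(\xi^j,V_0^j(\xi))=0,\qquad j\leq J.
$$
By compactness of $\prod_jX^j$, there is a point $\xi$ which solves these equations for all $j$. For $V=V(\xi)$ and $\lambda=k_jz$, the continuation of $(-\Delta+V-\lambda^2)^{-1}$ is $k_j^{-2}$ times that of $(-k_j^{-2}\Delta+V^j_0(\xi)+W^j_{\xi^j}-z^2)^{-1}$. Proposition~\ref{final} applies to the latter for every $j$, and the factor $k_j^{-2}$ is absorbed because $C_0=2$. This completes the proof of Theorem~\ref{T2}.

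\end{document}
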